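\documentclass[12pt,leqno,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.5in,bottom=1.5in,left=1.25in,right=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{priorTheorem}{Theorem}
\renewcommand{\thepriorTheorem}{\Alph{priorTheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title[Non-overlapping Haar polynomials]{An elementary proof of the maximal inequality for non-overlapping Haar polynomials}
\author{Claude}
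\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Karagulyan's $\sqrt{\log n}$ bound for the majorant of $n$ martingale difference polynomials. It uses only the binomial formula and the inequalities of Minkowski and Jensen. The matching lower bound and the consequences for Weyl multipliers are also proved directly.
\end{abstract}

\maketitle

\section{Introduction}

Two classical results describe how large the partial sums of an orthogonal series can be. Below, all functions are real-valued, $n\ge2$ in bounds involving $\log n$, and logarithms are taken to base $2$.

\begin{priorTheorem}[Menshov \cite{Men}, Rademacher \cite{Rad}]\label{MR}
There is an absolute constant $C$ such that any pairwise orthogonal functions $\phi_1,\ldots,\phi_n\in L^2(0,1)$ satisfy
\begin{equation}\label{mr}
\Big\|\max_{1\le k\le n}|\phi_1+\cdots+\phi_k|\Big\|_2\le C\log n\cdot\|\phi_1+\cdots+\phi_n\|_2 .
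\end{equation}
\end{priorTheorem}

\begin{priorTheorem}[Menshov \cite{Men}]\label{M}
The factor $\log n$ in \eqref{mr} cannot be replaced by any sequence that is $o(\log n)$.
\end{priorTheorem}

For particular systems the growth may be slower, even when the terms are grouped and reordered at will. Given an orthogonal system $\Phi=\{\phi_j\}_{j\ge1}$, let $\K_n(\Phi)$ be the least constant for which
\[
\Big\|\max_{1\le k\le n}|p_k|\Big\|_2\le \K_n(\Phi)\,\|p_n\|_2,
\qquad p_k=\sum_{j\in G_k}c_j\phi_j,
\]
holds for all real $c_j$ and all finite sets $G_1\subseteq\cdots\subseteq G_n\subset\N$. Karagulyan \cite{Kar} proved the next two theorems, with unspecified absolute constants. The purpose of this note is to give simpler proofs. Martingale differences and generalized Haar systems are defined in Section~\ref{S2}.

\begin{theorem}\label{T1}
Every martingale difference $\Phi\subset L^2(0,1)$ satisfies
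\[
\K_n(\Phi)\le4\sqrt{\log n}.
\]
\end{theorem}

\begin{theorem}\label{T2}
Every complete orthonormal system $\Phi$ in $L^2(0,1)$ satisfies $\K_n(\Phi)\ge\frac15\sqrt{\log n}$. In particular, for a generalized Haar system $\mathcal H$,
\[
\tfrac15\sqrt{\log n}\le\K_n(\mathcal H)\le4\sqrt{\log n}.
\]
\end{theorem}

The interest of Theorem~\ref{T1} comes from almost everywhere convergence.

\begin{definition}
Let $\{\phi_n\}$ be orthonormal and let $\omega(n)\nearrow\infty$. We call $\omega$ a \emph{C-multiplier} (convergence Weyl multiplier) for $\{\phi_n\}$ if $\sum a_n^2\omega(n)<\infty$ forces $\sum a_n\phi_n$ to converge a.e. We call it a \emph{UC-multiplier} if the same condition forces each rearrangement of this series to converge a.e.
\end{definition}

Polynomials in a given system are \emph{non-overlapping} if they involve pairwise disjoint sets of indices. As in \cite{Kar}, Theorem~\ref{T1} has the following consequences.

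\begin{corollary}\label{C1}
Let $\{p_n\}$ be non-overlapping polynomials in a martingale difference, with $\|p_n\|_2=1$. Then $\log n$ is a C-multiplier for $\{p_n\}$.
\end{corollary}

\begin{corollary}\label{C2}
A generalized Haar system, taken in any order, has $\log n$ as a C-multiplier.
\end{corollary}

\begin{corollary}\label{C3}
For $\{p_n\}$ as in Corollary~\ref{C1}, every positive nondecreasing sequence $\omega$ with $\sum_n 1/(n\omega(n))<\infty$ is a UC-multiplier.
\end{corollary}

The proof of Theorem~\ref{T1} in \cite{Kar} has two stages. The classical Haar system is treated with the good-$\lambda$ inequality of Chang, Wilson and Wolff \cite{CWW}, following a method of Grafakos, Honz\'ik and Seeger \cite{GHS}. General martingales are then reduced to the Haar case by measure-preserving transformations. The recent extension to $L^p$, $1<p<\infty$, by Karagulyan, Khachatryan and Navoyan \cite{KKN} has the same two stages, and the wavelet version \cite{KaKa} also rests on \cite{CWW}. A stopping time argument in \cite{KaMe} avoids \cite{CWW} for sums of $n$ single Haar functions, but it does not treat polynomials of arbitrary length.

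Our proof needs neither stage, and it uses no square function, martingale maximal inequality or stopping time. We regard $(p_1,\ldots,p_n)$ as the last term of one $\R^n$-valued martingale and add up the increments of its squared $\ell^{2q}$-norm, with $q$ close to $\log n$.

This mechanism is well known in other fields. Lemma~\ref{L1} expresses the $2$-uniform smoothness of $\ell^{2q}$ (see \cite{BCL}), and its scalar step is a form of Bonami's two-point inequality \cite{Bon}. The use of smoothness to estimate martingales goes back to Pisier \cite{Pis}; see also Pinelis \cite{Pin}. The way Jensen's inequality enters is as in \cite{HNTW} and \cite{CHKT}. Replacing the maximum by a norm with logarithmic exponent is the device behind Nemirovski's inequality \cite{DGVW,JuNe}. What we add is the observation that Theorem~\ref{T1} is a special case of the martingale form of that inequality, which we have not found in the literature on Weyl multipliers. None of these results is assumed: Sections~\ref{S2} and~\ref{S3} contain the entire argument.

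In \cite{Kar} the lower bound is deduced from a theorem of Nikishin and Ul'yanov \cite{NiUl} and a lemma of Olevskii \cite{Ole}. We merge their ideas, the ordering of a tree of functions by sign (see also \cite{KaMe}) and its approximation by disjoint blocks of $\Phi$, into a single induction.

\section{Definitions and an auxiliary inequality}\label{S2}

A sequence $\{f_j\}_{j\ge1}\subset L^2(0,1)$ is a \emph{martingale difference} if there are $\sigma$-algebras $\A_1\subset\A_2\subset\cdots$ such that $f_j$ is $\A_j$-measurable and $\mathbb E(f_j\mid\A_{j-1})=0$ for $j\ge2$. Such a sequence is orthogonal. In \cite{Kar} the $\A_j$ are generated by partitions, and then the last condition says that $f_j$ has mean zero on each atom of $\A_{j-1}$.

To obtain a \emph{generalized Haar system}, start with $[0,1)$ and cut one of the existing intervals in two at each step, so that the largest length tends to zero. Put $h_1=1$, and to each cut assign an $L^2$-normalized function of mean zero that is constant on each of the two new intervals and vanishes elsewhere. This system is a martingale difference. It is complete, since its first $j$ members span the step functions of the $j$th partition.

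For $q\in\N$ and $x=(x_1,\ldots,x_n)\in\R^n$ put
\[
Q(x)=\Big(\sum_{k=1}^n x_k^{2q}\Big)^{1/q}.
\]
As the square of a norm, $Q$ is convex. Clearly
\begin{equation}\label{max}
\max_k x_k^2\le Q(x)\le n^{1/q}\max_k x_k^2 .
\end{equation}

\begin{lemma}\label{L1}
For all $x,y\in\R^n$,
\[
Q(x+y)+Q(x-y)\le 2Q(x)+4q\,Q(y).
\]
\end{lemma}

\begin{proof}
For $0\le i\le q$ we have
\[
\binom{2q}{2i}=\binom qi\prod_{l=1}^{i}\frac{2q-2l+1}{2l-1}\le\binom qi(2q)^i .
\]
Hence, for real $a$ and $b$,
\[
\frac{(a+b)^{2q}+(a-b)^{2q}}2=\sum_{i=0}^q\binom{2q}{2i}a^{2q-2i}b^{2i}\le(a^2+2qb^2)^q .
\]
The concavity of $t^{1/q}$, this bound, and Minkowski's inequality in $\ell^q$ give
\[
\frac{Q(x+y)+Q(x-y)}2\le\Big(\sum_{k=1}^n(x_k^2+2qy_k^2)^q\Big)^{1/q}\le Q(x)+2q\,Q(y).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

Let $\{f_j\}$ be a martingale difference and $p_k=\sum_{j\in G_k}c_jf_j$, where $G_1\subseteq\cdots\subseteq G_n\subseteq\{1,\ldots,m\}$. Set $c_j=0$ for $j\notin G_n$ and define the $\R^n$-valued functions
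\[
D_j=c_jf_j\cdot\big(\one_{G_1}(j),\ldots,\one_{G_n}(j)\big),\qquad X_0=0,\qquad X_j=X_{j-1}+D_j .
\]
Then $X_m=(p_1,\ldots,p_n)$. Take $q=\lceil\log n\rceil$, so that $n^{1/q}\le2$. By \eqref{max}, $Q(D_j)\le2c_j^2f_j^2$, and all the integrals below are finite.

For $j\ge2$ we have $\mathbb E(X_{j-1}-D_j\mid\A_{j-1})=X_{j-1}$, so Jensen's inequality gives
\begin{equation}\label{jen}
\int_0^1Q(X_{j-1}-D_j)\ge\int_0^1Q(X_{j-1}).
\end{equation}
This also holds for $j=1$, because $X_0=0$. Integrate Lemma~\ref{L1} with $x=X_{j-1}$, $y=D_j$, and subtract \eqref{jen}. The result is
\[
\int_0^1Q(X_j)\le\int_0^1Q(X_{j-1})+8q\,\|c_jf_j\|_2^2 .
\]
Summing over $j$, and using \eqref{max} and orthogonality, we get
\[
\int_0^1\max_{1\le k\le n}p_k^2\le\int_0^1Q(X_m)\le8q\sum_{j=1}^m\|c_jf_j\|_2^2=8q\,\|p_n\|_2^2 .
\]
Since $q\le2\log n$, the theorem follows. \qed

\begin{remark}
The argument works on any probability space, and the numbers $\one_{G_k}(j)$ may be replaced by arbitrary predictable multipliers bounded by $1$, with $\sum_j\|c_jf_j\|_2^2$ in place of $\|p_n\|_2^2$. In particular, the sets $G_k$ need not be nested.
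\end{remark}

\section{Proof of Theorem \ref{T2}}

The upper bound for $\mathcal H$ is contained in Theorem~\ref{T1}, so only the lower bound has to be proved. Fix a complete orthonormal system $\Phi=\{\phi_j\}$ and $\varepsilon>0$. For a finite set $B\subset\N$ write $P_Bg=\sum_{j\in B}\langle g,\phi_j\rangle\phi_j$.

\begin{lemma}\label{L2}
Let $N\ge0$ be an integer, $E\subset(0,1)$ a measurable set and $G\subset\N$ a finite set. There are measurable functions $g_i$ with values in $\{0,\pm1\}$ and pairwise disjoint finite sets $B_i\subset\N\setminus G$, $1\le i<2^N$, such that
\begin{enumerate}
\item $\sum_i|g_i|=N\cdot\one_E$;
\item in each sequence $g_1(x),g_2(x),\ldots$, every $+1$ precedes every $-1$;
\item $\|g_i-P_{B_i}g_i\|_2<\varepsilon$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $N$. For $N=0$ the list is empty. Let $N\ge1$, and let $r_m$ be the Rademacher functions, with values $\pm1$ everywhere. By Bessel's inequality, $\langle r_m,\one_E\phi_j\rangle\to0$ as $m\to\infty$ for each $j$. So $g=\one_Er_m$ satisfies $\|P_Gg\|_2<\varepsilon$ for some $m$. By completeness there is then a finite set $B\subset\N\setminus G$ with $\|g-P_Bg\|_2<\varepsilon$.

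Apply the case $N-1$ first to $E^-=\{g=-1\}$ and then to $E^+=\{g=1\}$, each time adding to $G$ all the indices used so far, including $B$. This gives two lists $\{g_i^-\}$ and $\{g_i^+\}$ of length $s=2^{N-1}-1$. We claim that
\[
g_1^-,\ldots,g_s^-,\ g,\ g_1^+,\ldots,g_s^+
\]
is the required list. Properties (1) and (3) are immediate. On $E^-$ its nonzero values are those of the first list followed by $-1$. On $E^+$ they are $+1$ followed by those of the second list. This proves (2).
\end{proof}

Apply the lemma with $N=\lfloor\log n\rfloor$, $E=(0,1)$ and $G=\varnothing$, and let
\[
g^*=\max_{1\le k<2^N}|g_1+\cdots+g_k|.
\]
At a given point, the nonzero values of the $g_i$ are $a$ terms $+1$ followed by $b$ terms $-1$, where $a+b=N$. Thus $a\le g^*$ and $|a-b|\le g^*$, whence $N=2a-(a-b)\le3g^*$ everywhere.

For $1\le k\le n$ put $p_k=\sum_{i\le\min(k,\,2^N-1)}P_{B_i}g_i$. As the $B_i$ are disjoint, these polynomials are of the form allowed in the definition of $\K_n(\Phi)$. By (3) and (1),
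\[
\Big\|\max_{1\le k\le n}|p_k|\Big\|_2\ge\frac N3-n\varepsilon,\qquad
\|p_n\|_2^2\le\sum_i\|g_i\|_2^2=N .
\]
Letting $\varepsilon\to0$ and using $N\ge\frac12\log n$, we obtain $\K_n(\Phi)\ge\frac13\sqrt N\ge\frac15\sqrt{\log n}$. \qed

\section{Proof of corollaries}

The deductions are the standard block arguments (cf.\ \cite{KaSa}). Let $\{p_j\}$ be as in Corollary~\ref{C1}. It is orthonormal, and for distinct indices $j_1,\ldots,j_n$ Theorem~\ref{T1} gives
\begin{equation}\label{block}
\Big\|\max_{1\le k\le n}\Big|\sum_{i=1}^ka_{j_i}p_{j_i}\Big|\,\Big\|_2^2\le16\log n\sum_{i=1}^na_{j_i}^2 .
\end{equation}

\begin{proof}[Proof of Corollaries \ref{C1} and \ref{C2}]
Suppose that $\sum a_j^2\log j<\infty$. Let $S_m$ be the partial sums of $\sum a_jp_j$, let $S$ be their limit in $L^2$, and put $\delta_k=\max_{2^k<m\le2^{k+1}}|S_m-S_{2^k}|$. By orthogonality and \eqref{block},
\[
\sum_{k\ge1}\big(\|S-S_{2^k}\|_2^2+\|\delta_k\|_2^2\big)\le17\sum_ja_j^2\log j<\infty .
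\]
Hence $S_{2^k}\to S$ and $\delta_k\to0$ a.e., and so $S_m\to S$ a.e. Corollary~\ref{C2} is the case in which each $p_j$ is a single function of the system.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Let $\nu_k=2^{2^k}$ and $J_k=(\nu_k,\nu_{k+1}]\cap\N$, $k\ge0$. For $k\ge1$ we have $\sum_{j\in J_{k-1}}1/j\ge c\,2^k$ with an absolute constant $c>0$, so the hypothesis on $\omega$ gives $\sum_k2^k/\omega(\nu_k)<\infty$.

Suppose that $\sum a_j^2\omega(j)<\infty$ and fix a rearrangement of $\sum a_jp_j$. Take the terms with $j\in J_k$ in their new order, and let $\delta_k$ be the maximum of the moduli of their partial sums. By \eqref{block} and the Cauchy--Schwarz inequality,
\[
\sum_k\|\delta_k\|_2\le4\Big(\sum_k\frac{2^{k+1}}{\omega(\nu_k)}\Big)^{1/2}\Big(\sum_ja_j^2\omega(j)\Big)^{1/2}<\infty .
\]
Thus $\sum_k\delta_k<\infty$ a.e. The contribution of $J_k$ to the $m$th partial sum of the rearranged series is at most $\delta_k$ in modulus, and it is independent of $m$ for large $m$. By dominated convergence for series, the partial sums converge wherever $\sum_k\delta_k<\infty$.
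\end{proof}

\end{document}
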